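\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\AT}{\mathcal A_T}
\newcommand{\YT}{\mathcal Y_T}
\newcommand{\Rset}{\mathcal{R}(T)}
\newcommand{\Rout}{\mathcal{R}_{\mathrm{out}}(T)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Point sources on the line and exterior matching]{Reachable states of the 1D wave equation with point sources: a short proof by exterior matching}
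\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the equation
\[
k^{-1}w_{tt}-\rho^{-1}w_{xx}=\sum_{j=1}^M q_j(t)\delta_{z_j}
\quad\text{in }(0,\infty)\times\R,
\qquad w(0)=w_t(0)=0,
\]
with $z_1<\dots<z_M$, $M\ge2$ and $q\in L^2(0,T)^M$. Ammari and Sini showed that a target is reachable at time $T$ exactly when its periodised defect solves a cohomological equation on a circle. We give a simpler proof of their theorem, control formulas included. It rests on two observations.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt]
\item The two outer sources can match any outgoing target outside $[z_1,z_M]$, because the operator to be inverted is the identity plus a nilpotent shift.
\item For a state carried by $[z_1,z_M]$, the norm of the periodised defect is a fixed multiple of the energy norm.
\end{enumerate}
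The final error is therefore a constant times the residual of the circle equation. The two-source theorem, on which the original proof relies, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setting}
The notation follows \cite{AS}. Fix $k,\rho,T>0$ and $M\ge2$ points $z_1<\dots<z_M$, and put
\[
c=\sqrt{k/\rho},\qquad d=z_M-z_1,\qquad d_j=z_j-z_1,\qquad a=d/c.
\]
The sources $z_1,z_M$ are called \emph{outer}, and the others \emph{inner}. Functions given on an interval are always extended by zero, and identities between functions hold almost everywhere. A control $q\in L^2(0,T)^M$ generates the solution $w$ of
\begin{equation}\label{eq:wave}
k^{-1}w_{tt}-\rho^{-1}w_{xx}=\sum_{j=1}^Mq_j(t)\,\delta_{z_j}
\quad\text{in }(0,\infty)\times\R,\qquad w(0)=w_t(0)=0.
\end{equation}
Its final state is $S_Tq=(w(T),w_t(T))$, and the reachable set $\Rset$ is the range of $S_T$.

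States are pairs $U=(u_0,u_1)$ in $\X=\dot H^1(\R)\times L^2(\R)$, with $u_0$ taken modulo constants. The Riemann invariants identify $\X$ with $L^2(\R)^2$ and give the energy norm:
\begin{equation}\label{eq:norm}
R_U=\tfrac12(u_1-cu_0'),\qquad L_U=\tfrac12(u_1+cu_0'),\qquad
\norm U_\X^2=\frac2k\big(\norm{R_U}_2^2+\norm{L_U}_2^2\big).
\end{equation}
Targets are taken from the spaces
\begin{align*}
\YT&=\big\{U\in\X:\ \supp R_U\subset[z_1,z_M+cT],\ \ \supp L_U\subset[z_1-cT,z_M]\big\},\\
\AT&=\big\{U\in\YT:\ \textstyle\int_\R u_0'\dd x=0\big\}.
\end{align*}
We call a state \emph{interior} if both of its invariants vanish outside $[z_1,z_M]$.

Let $\T_d=\R/(2d\Z)$. If $h\in L^2(\R)$ has bounded support, its periodisation $Ph=\sum_{n\in\Z}h(\cdot+2nd)$ is a finite sum on each period, and so lies in $L^2(\T_d)$. The \emph{defect} and the \emph{periodised defect} of $U\in\YT$ are
\[
\Delta_U(y)=R_U(z_1+y)-L_U(z_1-y),\qquad \Pi_U=P\Delta_U.
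\]
Finally, $A_j(T)$ denotes the image of $[-d_j,cT-d_j]$ in $\T_d$, and $\ell_T=\min(cT,2d)$.

\subsection{Background}
For the pointwise control of waves in bounded domains we refer to \cite{Lions,AI}. The reachable set of \eqref{eq:wave} was determined by Ammari and Sini \cite{AS}, who treat the three-dimensional problem in \cite{AS3}. Theorem~\ref{thm:main} below is their Theorem~1.1, and theirs is the only earlier proof that we know.

That proof is elementary, and its main step is a separate theorem for two sources \cite[Theorem~3.1]{AS}. There, the outer controls are defined on the whole time axis by a series and are checked to produce the target. It then remains to show that they vanish outside $[0,T]$. This is done by examining five time ranges, two for one control and three for the other, and it is where the condition on the defect enters. The argument given here has no such step: the outer controls are found in $L^2(0,T)$ from the start, with no condition on the defect.

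The computation in Section~\ref{sec:outgoing} and the choice of the inner controls are taken from \cite[Section~2.1 and Lemma~4.1]{AS}. Inverting the identity plus a strict delay by a finite sum is the classical method of steps \cite{BC}. It underlies the solution formulas for difference equations in \cite{CMS}, and Mukherjee and Sini use it for point-source control in \cite[Proposition~2.4]{MS}. In acoustics, a $2\times2$ delay system like \eqref{eq:exterior} appears in the crosstalk cancellation of Atal and Schroeder \cite{AtS}, and the use of two sources to shape the outgoing waves in a duct appears in Swinbanks \cite{Sw}. What this note adds is the splitting of the target at $z_1$ and $z_M$, together with the identity \eqref{eq:error} that results from it.

\subsection{Main results}
We prove the following statement, in which the sum is empty when $M=2$.

\begin{theorem}[Characterisation of $\Rset$; Ammari--Sini]\label{thm:main}
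One has $\Rset\subset\AT$. A target $U\in\AT$ is reachable if and only if
\begin{equation}\label{eq:cohom}
\Pi_U=\sum_{j=2}^{M-1}\big(f_j(\cdot-2d_j)-f_j\big)
\end{equation}
for some functions $f_j\in L^2(\T_d)$ with $f_j=0$ outside $A_j(T)$.

Every such family yields a control reaching $U$, as follows. For $1<j<M$, take
\begin{equation}\label{eq:inner}
q_j(s)=\frac2{\rho c}\,\ind_{(0,\ell_T)}\big(c(T-s)\big)\,f_j\big(c(T-s)-d_j\big),\qquad 0<s<T.
\end{equation}
Put $W=U-S_T(0,q_2,\dots,q_{M-1},0)$ and
\[
r(s)=\frac2{\rho c}R_W\big(z_1+c(T-s)\big),\qquad
l(s)=\frac2{\rho c}L_W\big(z_1-c(T-s)\big).
\]
The outer controls, as zero-extended functions on $\R$, are then
\begin{equation}\label{eq:outer}
q_M(s)=\sum_{n\ge0}(r-l)\big(s-(2n+1)a\big),\qquad q_1=r-q_M(\cdot+a).
\end{equation}
\end{theorem}

The proof gives two further statements, both valid for every $T>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=5pt,topsep=5pt]
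\item \emph{An exact error formula.} For any $U\in\YT$ and any inner controls, exactly one choice of outer controls makes $U-S_Tq$ interior. For this choice,
\begin{equation}\label{eq:error}
\norm{U-S_Tq}_\X=\sqrt{\frac2k}\,
\bigg\|\Pi_U-\sum_{j=2}^{M-1}\big(F_j(\cdot-2d_j)-F_j\big)\bigg\|_{L^2(\T_d)},
\end{equation}
where $F_j$ is the periodised form of $q_j$ defined in \eqref{eq:circle}.
\item \emph{Two sources and the defect quotient.} The outer pair has closed range and a bounded inverse, and the quotient of $\AT$ by this range is the mean-zero subspace $L^2_0(\T_d)$ (Corollary~\ref{cor:two}). The quotient is obtained in \cite[Lemma~4.3]{AS} under the assumption $cT\ge2d$.
\end{enumerate}
The later sections of \cite{AS} analyse equation \eqref{eq:cohom} by circle dynamics and Diophantine approximation. We do not revisit that analysis.

\subsection*{Outline}
Section~\ref{sec:outgoing} computes the state produced by a control, which gives the necessary condition. Section~\ref{sec:proof} proves \eqref{eq:error} and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:two} deduces statement (ii). The only result quoted in the proofs is d'Alembert's formula.

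\section{Outgoing states}\label{sec:outgoing}

We describe each control by its \emph{profile} $\varphi_j(s)=\frac{\rho c}2q_j(T-s/c)$. The map $q_j\mapsto\varphi_j$ is an isomorphism of $L^2(0,T)$ onto $L^2(0,cT)$. By d'Alembert's formula,
\[
w(t,x)=\frac{\rho c}2\sum_{j=1}^M\int_{-\infty}^{t-|x-z_j|/c}q_j(s)\dd s.
\]
Hence $w_t(T,x)=\sum_j\varphi_j(|x-z_j|)$ and $cw_x(T,x)=-\sum_j\sgn(x-z_j)\varphi_j(|x-z_j|)$, that is,
\begin{equation}\label{eq:RL}
R_{S_Tq}(x)=\sum_{j=1}^M\varphi_j(x-z_j),\qquad
L_{S_Tq}(x)=\sum_{j=1}^M\varphi_j(z_j-x).
\end{equation}
These two functions have the supports required in $\YT$, and their integrals are equal. Since $cu_0'=L-R$, it follows that $S_Tq\in\AT$.

The defect of $S_Tq$ is $\sum_j\big(\varphi_j(\cdot-d_j)-\varphi_j(\cdot+d_j)\big)$. Periodising it gives
\begin{equation}\label{eq:circle}
\Pi_{S_Tq}=\sum_{j=2}^{M-1}\big(F_j(\cdot-2d_j)-F_j\big),
\qquad F_j:=P\big(\varphi_j(\cdot+d_j)\big).
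\end{equation}
The terms $j=1$ and $j=M$ have dropped out, because $2d_1$ and $2d_M$ belong to $2d\Z$. Since $\varphi_j$ vanishes outside $[0,cT]$, the function $F_j$ vanishes outside $A_j(T)$.

\section{Proof of the characterisation}\label{sec:proof}

\begin{lemma}[Exterior matching]\label{lem:exterior}
For each $W\in\YT$ there is exactly one pair $q_1,q_M\in L^2(0,T)$ such that $W-S_T(q_1,0,\dots,0,q_M)$ is interior.
\end{lemma}

\begin{proof}
The difference lies in $\YT$. It is therefore interior exactly when its invariant $L$ vanishes on $(z_1-cT,z_1)$ and its invariant $R$ vanishes on $(z_M,z_M+cT)$. By \eqref{eq:RL}, these conditions read
\begin{equation}\label{eq:exterior}
\begin{aligned}
\varphi_1(s)+\varphi_M(s+d)&=L_W(z_1-s),\\
\varphi_M(s)+\varphi_1(s+d)&=R_W(z_M+s),
\end{aligned}
\qquad 0<s<cT.
\end{equation}
The left side is $(\id+N)(\varphi_1,\varphi_M)$, where $N$ acts on $L^2(0,cT)^2$ by exchanging the components and replacing $s$ by $s+d$. Thus $N^m=0$ for $m=\lceil cT/d\rceil$, and $\id+N$ has the inverse $\sum_{n=0}^{m-1}(-N)^n$.
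\end{proof}

\begin{lemma}[Interior states]\label{lem:interior}
If $V$ is interior, then $\norm V_\X=\sqrt{2/k}\,\norm{\Pi_V}_{L^2(\T_d)}$.
\end{lemma}

\begin{proof}
The defect $\Delta_V(y)$ equals $R_V(z_1+y)$ on $(0,d)$, equals $-L_V(z_1-y)$ on $(-d,0)$, and vanishes elsewhere. Hence $\Pi_V=\Delta_V$ on the period $(-d,d)$, and \eqref{eq:norm} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} By Section~\ref{sec:outgoing}, the state $S_Tq$ lies in $\AT$ and satisfies \eqref{eq:cohom} with $f_j=F_j$.

\emph{Sufficiency.} For any $U\in\YT$ and any inner controls, apply Lemma~\ref{lem:exterior} to
\[
W=U-S_T(0,q_2,\dots,q_{M-1},0).
\]
This gives the unique outer controls for which $U-S_Tq$ is interior. Lemma~\ref{lem:interior} and \eqref{eq:circle} then yield \eqref{eq:error}.

Now assume \eqref{eq:cohom} and use the inner controls \eqref{eq:inner}. For these, $\varphi_j(\cdot+d_j)$ is the restriction of the periodic function $f_j$ to $(-d_j,\ell_T-d_j)$. This interval covers $A_j(T)$ exactly once, up to endpoints, so $F_j=f_j$. The right side of \eqref{eq:error} is thus zero, and $S_Tq=U$.

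\emph{The formula for the outer controls.} We now know that $W=S_T(q_1,0,\dots,0,q_M)$. By \eqref{eq:RL}, $r=q_1+q_M(\cdot+a)$ and $l=q_1+q_M(\cdot-a)$. The first identity is the formula for $q_1$. Their difference shows that the $n$th term of the series in \eqref{eq:outer} is $q_M(s-2na)-q_M(s-2(n+1)a)$, so the series telescopes to $q_M(s)$.
\end{proof}

\section{Two sources and the defect quotient}\label{sec:two}

Let $\Rout$ be the set of states reached when all inner controls are zero. For $M=2$ it is $\Rset$.

\begin{corollary}\label{cor:two}
The following hold for every $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space $\Rout$ equals $\{U\in\YT:\Pi_U=0\}$ and is closed. Each $U\in\Rout$ is reached by a unique pair of outer controls, and
\[
\norm{(q_1,q_M)}_{L^2(0,T)^2}\le\left\lceil\frac{cT}{d}\right\rceil\sqrt{\frac2{\rho c}}\;\norm U_\X.
\]
\item The map $U\mapsto\Pi_U$ induces an isomorphism $\AT/\Rout\simeq L^2_0(\T_d)$.
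\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{eq:circle}, $\Pi_U=0$ on $\Rout$. The converse is \eqref{eq:error} with zero inner controls. The map $U\mapsto\Pi_U$ is bounded on $\YT$, since on one period it is a fixed finite sum of translates of $\Delta_U$. Its kernel is therefore closed. Uniqueness is part of Lemma~\ref{lem:exterior}. In the proof of that lemma $\norm N\le1$, so $\norm{(\id+N)^{-1}}\le m$ and
\[
\frac{\rho^2c^3}4\norm{(q_1,q_M)}_2^2=\norm{(\varphi_1,\varphi_M)}_2^2
\le m^2\big(\norm{R_U}_2^2+\norm{L_U}_2^2\big)=\frac{m^2k}2\norm U_\X^2.
\]
As $k=\rho c^2$, this is the stated bound.

(ii) For $U\in\YT$ we have $\int_{\T_d}\Pi_U\dd y=-c\int_\R u_0'\dd x$, so $\Pi_U$ has mean zero exactly when $U\in\AT$. Given $g\in L^2_0(\T_d)$, let $V$ be the interior state with
\[
R_V(z_1+y)=g(y),\qquad L_V(z_1+y)=-g(-y),\qquad 0<y<d.
\]
The proof of Lemma~\ref{lem:interior} shows that $\Pi_V=g$. Hence $V\in\AT$ and $\norm V_\X=\sqrt{2/k}\,\norm g_2$. The bounded map $U\mapsto\Pi_U$ from $\AT$ to $L^2_0(\T_d)$ thus has a bounded right inverse, and by (i) its kernel is $\Rout$.
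\end{proof}

\bigskip
\noindent\textbf{AI Declaration}\par
\noindent This note, including its proofs, was written by an AI system.

\end{document}
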